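\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bP}{{\bf P}}
\newcommand{\Or}{{\rm O}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PGamL}{{\rm P\Gamma L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
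\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Enriques surfaces]{Enriques surfaces in characteristic 2 covered by supersingular K3 surfaces with arbitrary Artin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every supersingular $K3$ surface in characteristic 2 covers a 1-dimensional family of classical and supersingular Enriques surfaces. We find the exact range of Artin invariants for each configuration of rational double points on the canonical cover. For Artin invariant 1 we determine the isomorphism classes and the automorphism groups of all the Enriques surfaces obtained. In particular, a conjecture of Katsura and Kond\=o on these groups is false as stated, and we prove a corrected form.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic 2. Our aim is to decide which supersingular $K3$ surfaces cover Enriques surfaces, and in what ways. By Bombieri and Mumford \cite{BM}, an Enriques surface $X$ is singular, classical or supersingular, and its canonical cover $\pi:\bar Y\to X$ is accordingly a torsor under $\bZ/2\bZ$, $\mu_2$ or $\alpha_2$. In the last two cases $\bar Y$ is not smooth. If it has only rational double points, then its minimal resolution $Y$ is a supersingular $K3$ surface, and we say that $Y$ \emph{covers} $X$.

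Ekedahl, Hyland and Shepherd-Barron \cite{EHS} showed that such a $\bar Y$ has free tangent sheaf and one of eight configurations of singularities. They described the moduli of the surfaces $X$ as an open piece of a $\bP^1$-bundle over a period space. Schr\"oer \cite{Sc} and Matsumoto \cite{M1} studied the quotients of $\bar Y$ by vector fields and showed that all eight configurations occur. For a prescribed $K3$ surface $Y$, with Artin invariant $\sigma$, less was known. Katsura and Kond\=o \cite{KK1} constructed a 1-dimensional family $X_{a,b}$ of classical and supersingular Enriques surfaces when $\sigma=1$, and made a conjecture on its automorphisms. Kond\=o \cite{Ko} proved that there are exactly three types for $\sigma=1$, called MI (the family $X_{a,b}$), MII and VII. Kond\=o and Schr\"oer \cite[Theorem 6.1]{KS} proved that every $Y$ with $\sigma\le 3$ covers an Enriques surface.

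In this paper we treat the whole range $1\le\sigma\le 10$. We prove that \emph{every supersingular $K3$ surface covers a $1$-dimensional family of Enriques surfaces in which one member is supersingular and the others are classical}. More precisely, $Y$ covers an Enriques surface whose canonical cover has singularities $R$ if and only if $\sigma$ lies in the range given in Table \ref{table} (Theorem \ref{main}). The last column of the table is due to Matsumoto, and $m$ is defined in Lemma \ref{lattices}.

\begin{table}[ht]
\begin{tabular}{l|c|c|l}
$R$ & $m$ & Artin invariant & members of a family\\ \hline
$12A_1$ & 5 & $1\le\sigma\le 10$ & one supersingular, the others classical\\
$8A_1+D_4$ & 4 & $1\le\sigma\le 9$ & classical\\
$6A_1+D_6$ & 3 & $2\le\sigma\le 8$ & classical\\
$5A_1+E_7$ & 2 & $3\le\sigma\le 7$ & classical\\
$3D_4$ & 3 & $2\le\sigma\le 8$ & supersingular\\
$D_4+D_8$ & 2 & $3\le\sigma\le 7$ & supersingular\\
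$D_4+E_8$ & 1 & $4\le\sigma\le 6$ & supersingular\\
$D_{12}$ & 1 & $4\le\sigma\le 6$ & supersingular
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

For every $\sigma$ the types are classified by binary codes of length 12 (Theorem \ref{types}). For example, there are exactly fifteen types for $\sigma=2$. We also show that $Y$ covers an Enriques surface without smooth rational curves if and only if $\sigma\ge4$ (Theorem \ref{unnodal}).

For $\sigma=1$ we find all isomorphisms between members of the three families, and all their automorphisms (Theorem \ref{auto}). Let $G$ be the group generated by the ten reflections in the non-effective $(-2)$-classes of \cite{KK1}; it is a free product of ten groups of order 2. There is a character
$$\varepsilon: G\rtimes\Aut(\Sym_6)\to\{\pm1\}$$
which is $-1$ on these reflections and whose kernel on $\Aut(\Sym_6)$ is the Mathieu group $M_{10}$. We prove that $\Aut(X_{a,b})$ is $\Ker\varepsilon$ for the supersingular member, and $\Ker\varepsilon\cap(G\rtimes\Sym_6)$ for the classical members. The conjecture of \cite{KK1} predicts that all of $\Aut(\Sym_6)$ acts, so it fails for every member.

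The use of the lattice $E_{10}(2)$ and of the pencil of vector fields comes from \cite{EHS}, where a lattice criterion of the kind proved in Section \ref{s4} underlies the period map. Our proof uses elliptic fibrations instead of periods. We do not assume a Torelli theorem, whose status in characteristic 2 is delicate (see the introduction of \cite{BMS}). This leaves one point open: for $\sigma\ge2$ we determine the types exactly, but we obtain only a lower bound for the number of families of each type. The bound is an equality if the strong Torelli theorem holds for $Y$.

\section{Preliminaries}\label{s2}

Root lattices are negative definite, a \emph{root} is a vector of square $-2$, and $E_{10}=U\oplus E_8$. An even lattice $\Lambda$ is \emph{of type I} if $2\Lambda^*\subset\Lambda$ and $x^2\in\bZ$ for all $x\in\Lambda^*$. Then $A_\Lambda=\Lambda^*/\Lambda$ is a non-degenerate quadratic space over $\bF_2$, with $q(x)=x^2 \bmod 2$. If $\Lambda$ has signature $(s,t)$, this space is of plus type (split) when $s-t\equiv0 \pmod 8$, and of minus type when $s-t\equiv 4\pmod 8$. An indefinite lattice of type I is determined by its signature and by $\dim A_\Lambda$, and for such a lattice
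\begin{equation}\label{onto}
\Or(\Lambda)\to\Or(A_\Lambda)\quad\text{is surjective}
\end{equation}
(Nikulin \cite[Theorems 3.6.2, 3.6.3]{N}). Together with Witt's theorem, this shows that for $\Lambda=E_{10}(2)$ a non-zero element of $A_\Lambda$ is represented by half of a primitive isotropic vector if $q=0$, and by a vector of square $-1$ if $q=1$.

Let $Y$ be a supersingular $K3$ surface with Artin invariant $\sigma$. Put $N=\NS(Y)$ and $V=A_N$. The lattice $N$ is of type I and signature $(1,21)$, so $V$ is of minus type and dimension $2\sigma$ \cite{RS2}. Let $W$ be the group generated by the reflections in the roots of $N$. It acts trivially on $V$, and the nef cone is a fundamental domain for it. A \emph{nodal curve} is a smooth rational curve. We need the following facts.

\begin{prop}\label{K3facts}
\begin{itemize}
\item[(i)] $H^0(Y,\Omega^1_Y)=0$ \cite{RS1}, and $\Aut(Y)$ acts faithfully on $N$ \cite[\S8]{RS2}.
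\item[(ii)] An automorphism acts trivially on $V$ if and only if it acts trivially on $H^0(Y,\Omega^2_Y)$ \cite[Theorem 3.1]{OS}. So the image $G_Y$ of $\Aut(Y)$ in $\Or(V)$ embeds in $k^*$ and has odd order.
\item[(iii)] Every rational double point of type $D_n$ or $E_n$ obtained by contracting curves on $Y$ has coindex $0$ \cite[Theorem 1.2]{M2}.
\end{itemize}
\end{prop}

Let $\bar Y$ be a surface with rational double points whose minimal resolution is $Y$, and put $\g=H^0(\bar Y,T_{\bar Y})$. A vector field $D\in\g$ \emph{fixes} a point $w$ if $D(\mathfrak m_w)\subset\mathfrak m_w$. The next proposition collects results of \cite{EHS}, \cite{Sc} and \cite{M1}; see \cite[Theorems 1.2, 1.4, Proposition 3.6, Corollary 3.8]{M1}.

\begin{prop}\label{quotients}
\begin{itemize}
\item[(i)] Suppose that the singularities of $\bar Y$ have total rank $12$. If $D\in\g$ has no fixed point and $D^2\in kD$, then $\bar Y^D$ is a smooth Enriques surface with canonical cover $\bar Y$.
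\item[(ii)] If $\bar Y$ is the canonical cover of an Enriques surface $X$, then $X=\bar Y^D$ for such a $D$, and the singularities of $\bar Y$ form one of the configurations $R$ of Table \ref{table}. The Enriques quotients of $\bar Y$ are as in the last column.
\item[(iii)] If moreover $R$ contains $A_1$, then $\g$ is a non-abelian Lie algebra of dimension $2$, and $[\g,\g]$ is its only line with $D^2=0$. The vector fields fixing a singular point $w$ form a line, which equals $[\g,\g]$ if and only if $w$ is not of type $A_1$.
\end{itemize}
\end{prop}

Finally, Brandhorst, Martin and Schnieders \cite[Theorem 3.4]{BMS} proved the following.

\begin{prop}\label{cone}
For every Enriques surface $X$, the image of $\Aut(X)$ has finite index in the group of isometries of $\Num(X)$ preserving the nef cone.
\end{prop}

\section{Admissible sublattices}\label{s3}

We call a primitive sublattice $L\subset N$ \emph{admissible} if $L\cong E_{10}(2)$ and $M=L^\perp$ contains twelve mutually orthogonal roots $e_1,\dots,e_{12}$. We write $x=x_L+x_M$ for the orthogonal decomposition of $x\in N\otimes\bQ$. Note that $L^*=\frac12L$ and that $L$ has no roots.

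\begin{lemma}\label{lattices}
The lattice $M$ is of type I. A negative definite lattice of type I and rank $12$ with twelve orthogonal roots is determined by its root system $R$. The root systems which occur are those of Table \ref{table}. The corresponding lattice $M_R$ has $\dim A_{M_R}=2m$.
\end{lemma}

\begin{proof}
Every element of $M^*$ is $x_M$ for some $x\in N^*$. Since $x_L\in L^*$, we have $2x_M=2x-2x_L\in M$ and $x_M^2=x^2-x_L^2\in\bZ$. So $M$ is of type I.

An even overlattice of $\bigoplus\bZ e_i$ has the form $\{\frac12\sum c_ie_i: c\bmod 2\in K\}$ for a doubly even code $K\subset\bF_2^{12}$. Its discriminant group is $K^\perp/K$, and $q$ is half the weight. It is of type I exactly when $K^\perp$ is even, that is, when $K$ contains the word ${\bf 1}=(1,\dots,1)$.

Let $K_4$ be the subcode generated by the words of weight 4. Words of weight 8 are complementary to words of weight 4, so $K=K_4+\la{\bf 1}\ra$. The code $K_4$ is a direct sum of the standard codes $d_{2n}$, $e_7$, $e_8$, of dimensions $n-1$, $3$, $4$, and of zero coordinates \cite{PS}. These summands give the components $D_{2n}$, $E_7$, $E_8$ and $A_1$ of $R$. If ${\bf 1}\notin K_4$, then $K_4$ has no word of weight 8, and so it is $0$, $d_4$, $d_6$ or $e_7$. If ${\bf 1}\in K_4$, then it is $3d_4$, $d_4+d_8$, $d_4+e_8$ or $d_{12}$. In each of these eight cases $K_4+\la{\bf1}\ra$ is doubly even and has no further word of weight 4. Finally $m=6-\dim K$.
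\end{proof}

The space $A_M$ is of minus type. Put
$$C=(N^*\cap M_\bQ)/M\subset A_M,$$
and let $j:C\to V$ be the natural injection. The projection of $N$ to $A_M$ is $C^\perp$. Let $\Theta_R$ be the set of all pairs $(C,j)$, where $C\subset A_{M_R}$ is a subspace of dimension
$$d=\sigma+m-5$$
and $j:C\to V$ is a linear injection preserving $q$. The following is a case of Nikulin's gluing theory \cite[\S1.15]{N}.

\begin{lemma}\label{gluing}
The invariant $(C,j)$ identifies $\Theta_R$ with the set of pairs consisting of an admissible $L$ and an isometry $M_R\cong L^\perp$, modulo $\Ker(\Or(N)\to\Or(V))$.
\end{lemma}

\begin{proof}
Given $L$, let $\Lambda$ be the image of $N^*$ in $A_L\oplus A_M\oplus V$ under $x\mapsto(x_L,x_M,x)$. It is totally singular. It is isomorphic to $N^*/(L\oplus M)$, so it has half the dimension, namely $5+m+\sigma$. It meets each of the three summands trivially. Its intersection $\Gamma$ with $A_M\oplus V$ is the graph of $j$. Since $\Lambda=\Lambda^\perp$ and $\Lambda\cap A_L=0$, the projection $\Lambda\to A_L$ is onto. Hence $\dim\Gamma=d$, and $\Lambda$ is the graph of an isometry $\Gamma^\perp/\Gamma\to A_L$, where $\Gamma^\perp$ is taken in $A_M\oplus V$.

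Suppose that $L$ and $L'$ give the same $\Gamma$. By (\ref{onto}) there is an isometry $L\to L'$ carrying $\Lambda$ to $\Lambda'$. With the identity of $M_R$, it extends to an isometry of $N$ which is trivial on $V$.

Conversely let $(C,j)\in\Theta_R$, and let $\Gamma$ be the graph of $j$. Then $\Gamma^\perp/\Gamma$ has dimension 10 and plus type. An isometry onto $A_{E_{10}(2)}$ defines a subspace $\Lambda$ which meets the three summands trivially. The subgroup $\Lambda\cap(A_{E_{10}(2)}\oplus A_{M_R})$ defines an even overlattice $N'$ of $E_{10}(2)\oplus M_R$ in which both summands are primitive, and $\Lambda$ induces an isometry $A_{N'}\cong V$. By uniqueness and (\ref{onto}), this isometry comes from an isometry $N'\cong N$.
\end{proof}

\begin{lemma}\label{embed}
A subspace $C\subset A_{M_R}$ of dimension $d$ embeds isometrically in $V$, unless $R=12A_1$ and $q|_C=0$. In particular $\Theta_R\neq\emptyset$ if and only if $|\sigma-5|\le m$.
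\end{lemma}

\begin{proof}
Choose a bilinear form $\beta$ on $C$ with $\beta(c,c)=q(c)$. Then $c\mapsto(c,\beta(c,\cdot))$ embeds $C$ in the split space $C\oplus C^\vee$ of dimension $2d$. If $R\ne12A_1$, then $d<\sigma$ and this space embeds in $V$.

Let $R=12A_1$, so that $d=\sigma$. The space $V$ has Witt index $\sigma-1$, so $q|_C\ne0$ is necessary. If it holds, then the orthogonal complement of $C$ in $C\oplus C^\vee$ contains a vector $v$ with $q(v)=1$; otherwise that complement would be totally singular and equal to $C$. Adding to $q$ the linear form polar to $v$ changes the type to minus and does not change $q|_C$.

The last assertion follows, since $0\le d\le 2m$ means $|\sigma-5|\le m$.
\end{proof}

Let $P_L$ be the positive cone of $L$. We call $L$ \emph{nef} if $P_L$ contains a nef class $h$ which is orthogonal to no root outside $M$.

\begin{lemma}\label{chambers}
The roots of $N$ whose hyperplanes cut $P_L$ are those with $\delta_L^2=\delta_M^2=-1$. There is a subgroup $W_L\subset W$ which preserves $L$, is transitive on the resulting chambers of $P_L$, and acts trivially on $L^*/{\rm pr}_L(N)$. Every $W$-orbit of admissible sublattices contains exactly one nef sublattice.
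\end{lemma}

\begin{proof}
The hyperplane $\delta^\perp$ cuts $P_L$ if and only if $\delta_L^2<0$. Both $\delta_L^2$ and $\delta_M^2$ are integers, and $\delta_M\ne0$ because $L$ has no roots. So both are $-1$. Then $\delta'=2\delta_L-\delta$ is a root orthogonal to $\delta$, and the product of the reflections in $\delta$ and $\delta'$ acts on $L^*$ as the reflection
$$x\mapsto x+\la x,2\delta_L\ra\,\delta_L .$$
These products generate a group $W_L$ with the stated properties.

Moving a general $h\in P_L$ into the nef cone shows that the orbit of $L$ contains a nef sublattice. Suppose that $L$ and $wL$ are both nef, and let $h\in P_L$ be as in the definition. After multiplying $w$ by an element of $W_L$, we may assume that $wh$ lies in the nef chamber of $wL$. Then $wh=h$, so $w$ is a product of reflections in roots orthogonal to $h$. These roots lie in $M$, and hence $wL=L$.
\end{proof}

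\begin{lemma}\label{fibrations}
Let $L$ be nef and admissible.
\begin{itemize}
\item[(i)] There are distinct nef primitive isotropic classes $f,f'\in L$ with $\frac12f\notin{\rm pr}_L(N)$.
\item[(ii)] Every nef primitive isotropic class $f\in L$ defines an elliptic, not a quasi-elliptic, fibration on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The subspace $H={\rm pr}_L(N)/L$ of $A_L$ has dimension $5+m-\sigma<10$. Singular vectors span $A_L$, so there is a singular $u\notin H$. Choose a singular $u'\ne0,u$ orthogonal to $u$. One of the singular vectors $u'$ and $u+u'$ is not congruent to $u$ modulo $H$. Represent $u$ and this vector by $\frac12f$ and $\frac12f'$ with $f,f'$ primitive isotropic, and move each of $f,f'$ into the nef cone by $\pm W_L$. This does not change the classes modulo $H$.

(ii) Suppose that the fibration is quasi-elliptic. Then the fiber components span $f^\perp$ over $\bQ$, and the reducible fibers are of type $\tilde A_1$, $\tilde D_{2n}$, $\tilde E_7$ or $\tilde E_8$ (\cite{RS2}, \cite[Chapter V]{CD}). So the Weyl group of $f^\perp/\bZ f$ contains $-1$. It therefore contains $-s_{e_1}\cdots s_{e_{12}}$, where $s_e$ is the reflection in $e$. This element is non-trivial and fixes $M$ pointwise. By Steinberg's theorem on stabilizers in reflection groups, it is a product of reflections in roots orthogonal to $M$. Such a root lifts to a root of $L$, a contradiction.
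\end{proof}

\section{Construction of Enriques surfaces}\label{s4}

Let $L$ be nef and admissible. The nodal curves orthogonal to $L$ form a basis of $R$. Let $\rho:Y\to\bar Y=\bar Y_L$ be their contraction. Since the singularities are rational, $\Pic(\bar Y)=L$.

By Proposition \ref{K3facts}(iii), each singular point $w$ has a formal equation $z^2=\phi(x,y)$ with
$$\phi=xy,\quad x^2y+xy^n,\quad x^3+xy^3,\quad x^3+y^5$$
for $A_1$, $D_{2n}$, $E_7$, $E_8$ respectively. In each case the colength of $(\phi_x,\phi_y)$ in $k[[x,y]]$ is the rank of the singularity. Since $\phi_x,\phi_y$ is a regular sequence, the tangent sheaf $T=T_{\bar Y}$ is locally free, with local basis
\begin{equation}\label{basis}
\partial_z,\qquad \phi_y\partial_x+\phi_x\partial_y .
\end{equation}

\begin{lemma}\label{free}
The tangent sheaf of $\bar Y$ is free.
\end{lemma}

\begin{proof}
Embed $\bar Y$ in $\bP^n$, with normal bundle $\mathcal N$. There is an exact sequence
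$$0\to T\to T_{\bP^n}|_{\bar Y}\to\mathcal N\to T^1\to0,$$
and $T^1$ has length $2\cdot12=24$ by the local equations. The virtual tangent bundle $\tau=T_{\bP^n}|_{\bar Y}-\mathcal N$ has $c_1=0$. Riemann--Roch for local complete intersections \cite[Corollary 18.3.1]{F} gives $c_2(\tau)=12\chi(\calO_{\bar Y})=24$ and $\chi(\tau)=4-24$. Hence $\chi(T)=4$.

Since $\det T$ is trivial, $T$ is self-dual, and Serre duality gives $h^0(T)\ge2$. The bundle $\mathcal F=\rho^*T$ has $c_1=0$ and $\chi=4$, so $c_2(\mathcal F)=0$. Take a non-zero section of $\mathcal F$, with divisor of zeros $A\ge0$. It gives an exact sequence
$$0\to\calO_Y(A)\to\mathcal F\to I_Z(-A)\to0$$
with $Z$ finite, and $A^2={\rm length}\,Z\ge0$.

Let $f,f'$ be as in Lemma \ref{fibrations}. A general member of $|f|$ is a smooth elliptic curve which misses the exceptional curves. On it $\mathcal F=T_Y$ is an extension of $\calO$ by $\calO$. So $\la A,f\ra\le0$, and hence $\la A,f\ra=0$. Likewise $\la A,f'\ra=0$. Since $(f+f')^2>0$, the Hodge index theorem gives $A=0$, and then $Z=\emptyset$. As $H^1(Y,\calO_Y)=0$, the sequence splits. Therefore $T=\rho_*\mathcal F$ is free.
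\end{proof}

\begin{lemma}\label{closed}
Every $D\in\g$ satisfies $D^2\in kD$.
\end{lemma}

\begin{proof}
Let $\psi:\bar Y\to\bP^1$ be the elliptic fibration defined by the class $f$ of Lemma \ref{fibrations}(i). Since $\psi_*\calO_{\bar Y}=\calO_{\bP^1}$, differentiation gives a linear map $\g\to H^0(\bP^1,T_{\bP^1})$. So $D(t)$ is a polynomial of degree at most 2 in any affine coordinate $t$ of $\bP^1$.

We claim that this map is injective. Otherwise $\g$ has a basis $D_1,D_2$ with $D_1(t)=0$ and $D_2(t)=p(t)\ne0$. Every vector field on $\bP^1$ has a zero, so we may choose $t$ with $p(0)=0$. On the smooth locus we have $dt=p(t)\eta$, where $\eta$ belongs to the frame dual to $D_1,D_2$. So along a component of multiplicity $n$ of $\psi^{-1}(0)$, the form $dt$ vanishes to order at least $n$. For odd $n$ it vanishes to order exactly $n-1$. Thus all multiplicities are even, and $f\equiv2B$ modulo exceptional curves for some $B\in N$. This gives $\frac12f=B_L$, contrary to the choice of $f$.

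Now let $D(t)=p(t)$. The derivative $p'$ is a constant, and $(D^2-p'D)(t)=0$. Since $D^2\in\g$, the claim gives $D^2=p'D$.
\end{proof}

A non-zero $D\in\g$ fixes no smooth point. By (\ref{basis}), the vector fields fixing a singular point $w$ form a line in $\g$. Following \cite{Sc}, we call it the \emph{canonical line} of $w$. Let $B_L\subset\bP(\g)\cong\bP^1$ be the complement of the canonical lines. By Proposition \ref{quotients}(i) we obtain a family of Enriques surfaces
$$\calX_L=\{X_D=\bar Y^D: kD\in B_L\}$$
covered by $Y$.

\begin{lemma}\label{converse}
Every Enriques surface covered by $Y$ belongs to $\calX_L$ for some nef admissible $L$.
\end{lemma}

\begin{proof}
Write $X=\bar Y^D$ with $D^2=cD$. In view of Proposition \ref{quotients}(ii), it suffices to prove $\Pic(\bar Y)=\pi^*\Pic(X)$, since the latter lattice is $E_{10}(2)$.

Let $\mathcal L$ be a line bundle on $\bar Y$ with transition functions $g_{ij}$. The cocycle $D(g_{ij})/g_{ij}$ is a coboundary, because $H^1(\calO_{\bar Y})=0$. So $D$ lifts to an operator $\nabla$ on $\mathcal L$ satisfying the Leibniz rule. The operator $\nabla^2-c\nabla$ is $\calO_{\bar Y}$-linear, hence a constant. Replacing $\nabla$ by $\nabla+\lambda$ changes this constant by $\lambda^2-c\lambda$, so we may make it zero. Then $\nabla$ linearizes $\mathcal L$ for the action of $\mu_2$ or $\alpha_2$, and $\mathcal L$ descends along the torsor $\pi$.
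\end{proof}

\begin{lemma}\label{isom}
The isomorphisms between a member $X_D$ of $\calX_L$ and a member $X_{D'}$ of $\calX_{L'}$ correspond to the automorphisms of $Y$ which carry $L$ to $L'$ and $kD$ to $kD'$. The group $\Aut(X_D)$ has finite index in $\Aut(\bar Y_L)$.
\end{lemma}

\begin{proof}
An isomorphism lifts to the canonical covers, and it lifts uniquely because they are purely inseparable. The subfield $k(X_D)$ determines the line $kD$, since $T$ is free. This proves the first assertion.

The group $\Aut(\bar Y_L)$ is the stabilizer of $L$ in $\Aut(Y)$. It acts on $L=\Num(X_D)(2)$ preserving the nef cone. The kernel of this action embeds in the finite group $\Or(M)$. Now apply Proposition \ref{cone}.
\end{proof}

We identify $\calX_L$ and $\calX_{gL}$ for $g\in\Aut(Y)$. By Lemma \ref{isom}, distinct families then have no member in common.

\begin{theorem}\label{main}
Let $Y$ be any supersingular $K3$ surface in characteristic $2$, with Artin invariant $\sigma$.
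\begin{itemize}
\item[(i)] The Enriques surfaces covered by $Y$ are exactly the members of the families $\calX_L$, where $L$ is nef and admissible. Each isomorphism class occurs only finitely many times in a family.
\item[(ii)] $Y$ covers an Enriques surface whose canonical cover has singularities $R$ if and only if $\sigma$ lies in the range given in Table \ref{table}.
\item[(iii)] $Y$ covers a $1$-dimensional family of Enriques surfaces in which one member is supersingular and all the others are classical. Some family $\calX_L$ consists of supersingular Enriques surfaces if and only if $2\le\sigma\le8$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from the construction and Lemmas \ref{converse} and \ref{isom}. By Lemmas \ref{gluing}, \ref{embed} and \ref{chambers}, a nef admissible $L$ with root system $R$ exists if and only if $|\sigma-5|\le m$. This gives (ii). Part (iii) follows from (ii) and Proposition \ref{quotients}(ii).
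\end{proof}

\section{Types and nodal curves}\label{s5}

We say that $\calX_L$ and $\calX_{L'}$ have the same \emph{type} if $L$ and $L'$ are equivalent under $\Or(N)$. Let $\tilde C\subset K^\perp$ be the inverse image of $C\subset K^\perp/K$. It is an even code of length 12 which contains ${\bf1}$, and
$$\dim\tilde C=(6-m)+d=\sigma+1 .$$
We consider the following property of $Y$, a consequence of the strong Torelli theorem whenever that theorem holds.
\begin{itemize}
\item[(T)] Every isometry of $N$ which preserves the nef cone and acts trivially on $V$ is induced by an automorphism.
\end{itemize}

\begin{theorem}\label{types}
\begin{itemize}
\item[(i)] The types of families covered by $Y$ with singularities $R$ correspond bijectively to the $\Or(M_R)$-orbits of subspaces $C\subset A_{M_R}$ of dimension $\sigma+m-5$, with $q|_C\ne0$ if $R=12A_1$. In particular the types with twelve nodes correspond to the even codes of length $12$ and dimension $\sigma+1$ which contain ${\bf1}$ and are not doubly even, up to permutation of the coordinates.
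\item[(ii)] The invariant $(C,j)$ maps the set of families with singularities $R$ onto $\Theta_R/(\Or(M_R)\times G_Y)$. This map is bijective if $Y$ satisfies {\rm(T)}.
\end{itemize}
\end{theorem}

\begin{proof}
By Witt's theorem, two isometric embeddings of $C$ in $V$ differ by an element of $\Or(V)$. So (i) follows from (\ref{onto}) and Lemmas \ref{gluing}, \ref{embed} and \ref{chambers}.

By Lemma \ref{chambers}, the families correspond to the orbits of $\pm W\cdot\Aut(Y)$ on the admissible sublattices. This group is contained in the inverse image of $G_Y$ in $\Or(N)$, and equals it under (T). The orbits of the inverse image are given by Lemma \ref{gluing}.
\end{proof}

\begin{example}
For $\sigma=2$ there are exactly fifteen types.

Let $R=12A_1$. The twelve coordinates of $\tilde C$ are points spanning an affine plane over $\bF_2$. Since $\tilde C$ is even, the four multiplicities have the same parity. The partitions $(4,4,4,0)$ and $(6,2,2,2)$ give doubly even codes. Eight partitions remain:
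$$(9,1,1,1),\ (7,3,1,1),\ (5,5,1,1),\ (5,3,3,1),$$
$$(3,3,3,3),\ (8,2,2,0),\ (6,4,2,0),\ (4,4,2,2).$$

For $R=8A_1+D_4$ we have $d=1$. The space $A_{M_R}$ is the sum of $A_{D_4}$ and the space of even words of length 8 modulo complements. The group $\Or(M_R)$ acts through $\Sym_3\times\Sym_8$, with $2\cdot3-1=5$ orbits of non-zero vectors.

For $6A_1+D_6$ and $3D_4$ we have $d=0$, which gives one type each.
\end{example}

\begin{theorem}\label{unnodal}
The surface $Y$ covers an Enriques surface without nodal curves if and only if $\sigma\ge4$.
\end{theorem}

\begin{proof}
The nef cone of a member $X$ of $\calX_L$ pulls back to the nef cone of $\bar Y_L$. So by Lemma \ref{chambers}, $X$ has a nodal curve if and only if $N$ has a root $\delta$ with $\delta_M^2=-1$.

This holds if and only if $C^\perp$ contains the class of some $v\in M^*$ with $v^2=-1$. Indeed, such a $v$ equals $x_M$ for some $x\in N$. Then $q(x_L)=1$, and we may change $x$ by an element of $L$ so that $x_L^2=-1$.

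The twelve coordinates are linear forms on $\tilde C$ with value 1 on ${\bf1}$, and there are only $2^\sigma$ such forms. If $\sigma\le3$, two coordinates, say the first two, coincide. Then we may take $v=\frac12(e_1+e_2)$.

Let $\sigma\ge4$ and $R=12A_1$. Every $v\in M^*$ of square $-1$ has the form $\frac12(\pm e_i\pm e_j)$, so we need a code $\tilde C$ whose coordinates are distinct. Restrict the affine functions on $\bF_2^4$ to the complement of a plane. This gives an even code of length 12 and dimension 5, with distinct coordinates, which contains ${\bf1}$ and a word of weight 6. Enlarge it to an even code of dimension $\sigma+1$ and apply Theorem \ref{types}(i).
\end{proof}

\section{Artin invariant 1}\label{s6}

From now on $\sigma=1$. Then $q=1$ on the three non-zero vectors of $V$, and $\Or(V)=\Sym_3$. Let $\varepsilon:\Or(N)\to\{\pm1\}$ be the sign of the action on $V$. Let $\calA\subset\Or(N)$ be the stabilizer of the nef cone.

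We recall the description of Dolgachev and Kond\=o \cite{DK}. The surface $Y$ is the minimal resolution of an inseparable double plane with nodes over the 21 points of $\bP^2(\bF_4)$, and $\PGL(3,\bF_4)$ acts on it. Let $\ell$ be the pullback of a line. There are 21 exceptional curves $E_p$, and 21 nodal curves $F_\lambda$ over the lines $\lambda$ of $\bP^2(\bF_4)$, with
$$2F_\lambda=\ell-\sum_{p\in\lambda}E_p .$$
A \emph{hyperoval} is a set of six points of $\bP^2(\bF_4)$, no three collinear. There are 168 hyperovals $I$. Each gives a vector
$$r_I=2\ell-\sum_{p\in I}E_p,\qquad r_I^2=-4,\qquad \tfrac12r_I\in N^*,$$
and a reflection $s_I\in\Or(N)$ with $\varepsilon(s_I)=-1$. We have $\la r_I,r_J\ra=8-2|I\cap J|$.

These $42+168$ vectors are the walls of a fundamental chamber $\Pi$ for the full reflection group $\mathcal R$ of $N$, and $\Pi$ lies in the nef cone. The isometries preserving the positive cone form the group $\mathcal R\rtimes\Sigma$, where $\Sigma=\PGamL(3,\bF_4)\cdot\bZ/2\bZ$ is the group of collineations and correlations of $\bP^2(\bF_4)$ (\cite{B}, \cite{DK}). Clearly $\Sigma\subset\calA$. Also $s_I\in\calA$, because $s_I$ fixes a general point of its wall, and such a point is ample.

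\begin{lemma}\label{torelli}
We have $\Aut(Y)=\calA\cap\Ker\varepsilon$. In particular $G_Y=\Alt_3$, and {\rm(T)} holds.
\end{lemma}

\begin{proof}
By Proposition \ref{K3facts}(ii), $\Aut(Y)\subset\Ker\varepsilon$. Since $\calA\to\Or(V)$ is onto, it suffices to show that $\Aut(Y)$ has index at most 2 in $\calA$.

Let $\gamma\in\calA$. A nef class of square 2 is base point free unless it has degree 1 on a genus one pencil, and this condition is invariant under $\calA$. So $\gamma(\ell)$ defines a double plane with 21 nodes. If it were separable, the covering involution would fix $\gamma(\ell)$ and all 21 exceptional curves, contrary to Proposition \ref{K3facts}(i). So it is inseparable. By Shimada \cite[Corollary 1.11]{Sh}, an inseparable double plane with 21 nodes and Artin invariant 1 is isomorphic, as a cover, to the one above. Hence $\gamma(\ell)=g(\ell)$ for some $g\in\Aut(Y)$.

An element of $\calA$ fixing $\ell$ permutes the $E_p$. It also permutes the $F_\lambda$, because a nodal curve of degree 1 lies over a line through five nodes. So it belongs to $\PGamL(3,\bF_4)$, in which $\PGL(3,\bF_4)$ has index 2.
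\end{proof}

Theorem \ref{types} now recovers the classification of Kond\=o \cite{Ko}.

\begin{corollary}\label{three}
The surface $Y$ covers exactly three families. Two have $R=12A_1$, with $\tilde C$ spanned by ${\bf1}$ and a word of weight $6$ or $2$. The third has $R=8A_1+D_4$ and $C=0$.
\end{corollary}

We realize two of these families by sets of twelve walls of $\Pi$. For such a set $S_i$, let $G_i$ be the group generated by the $s_I$ with $r_I\perp S_i$, and let $\Sigma_i$ be the stabilizer of $S_i$ in $\Sigma$. As a standard parabolic subgroup of $\mathcal R$, the group $G_i$ is a Coxeter group on these generators.

\medskip
\noindent{\bf Type MI.} The set $S_1$ of curves contracted in \cite[\S\S5, 6]{KK1} consists of two halves: the six $E_p$ with $p$ in a hyperoval, and the six $F_\lambda$ with $\lambda$ disjoint from it.

The stabilizer of the hyperoval in $\PGamL(3,\bF_4)$ is $\Sym_6$. It acts on the two halves by its two inequivalent actions of degree 6. Correlations permute the 168 sets of this kind. Hence $\Sigma_1=\Aut(\Sym_6)$, and the outer automorphisms exchange the halves. The perfect group $\Alt_6$ acts trivially on the 2-dimensional code $\tilde C$, so $\tilde C$ is spanned by the two halves. The remaining family with twelve nodes, Kond\=o's type VII, is therefore the one of weight 2.

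By \cite[\S6]{KK1}, exactly ten vectors $r_I$ are orthogonal to $S_1$. They are indexed by the partitions of six letters into two triples, and their mutual products are 4. So they form a basis of $L_\bQ$, and $G_1$ is the free product of ten groups of order 2.

\medskip
\noindent{\bf Type MII.} Let $p_1,\dots,p_5$ be the points of a line $\lambda_0$. Let $S_2$ consist of $F_{\lambda_0}$, $E_{p_1}$, $E_{p_2}$, $E_{p_3}$ and the eight curves $F_\lambda$ with $\lambda\ne\lambda_0$ passing through $p_4$ or $p_5$. This is a configuration $D_4+8A_1$.

Sum the relations $2F_\lambda=\ell-\sum E_p$ over the four lines $\lambda\neq\lambda_0$ through $p_4$. This shows that $\sum_{p\notin\lambda_0}E_p\in2N$. Summing over all eight lines then shows that the sum of the eight $F_\lambda$ lies in $2N$. So $S_2$ spans a finite index sublattice of a copy $M\subset N$ of $M_R$.

Each of the twelve lines $\lambda\ne\lambda_0$ through $p_1,p_2,p_3$ gives a curve which meets only one curve of $S_2$, an end of $D_4$. Each of the sixteen $E_p$ with $p\notin\lambda_0$ meets just two curves of $S_2$, one from each group of four. The projections of these 28 curves generate $M^*/M$. Hence $M$ is primitive, and $L=M^\perp$ has discriminant group of order $2^8\cdot2^2$. The first argument in the proof of Lemma \ref{lattices} shows that $L$ is of type I, so $L\cong E_{10}(2)$. It is nef because $S_2$ defines a face of $\Pi$.

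The group $\Sigma_2$ is the stabilizer of $\{p_4,p_5\}$ in $\PGamL(3,\bF_4)$, of order 576. A vector $r_I$ is orthogonal to $S_2$ if and only if $p_4,p_5\in I$, and there are $168\cdot15/210=12$ such hyperovals. In affine coordinates whose axes point to $p_4$ and $p_5$, they are
$$I_{u,v}=\{y=ux^2+v\}\cup\{p_4,p_5\}\qquad(u\in\bF_4^*,\ v\in\bF_4).$$
The product of two distinct vectors $r_I$ is 4 if they have the same $u$, and 2 otherwise. So $G_2$ has twelve generators $s_{u,v}$ of order 2, subject only to
$$(s_{u,v}s_{u',v'})^3=1\qquad(u\ne u').$$
The same products show that the class of $\frac12r_I$ in $V$ depends exactly on $u$. Thus the action on $V$ is a surjection
$$\theta:G_2\rtimes\Sigma_2\to\Sym_3 ,$$
where $\Sigma_2$ permutes the three values of $u$ and $s_{u,v}$ acts as the transposition fixing $u$.

\begin{lemma}\label{stabilizer}
For $i=1,2$, the stabilizer of $L=S_i^\perp$ in $\calA$ is $G_i\rtimes\Sigma_i$. Hence $\Aut(\bar Y_L)=(G_i\rtimes\Sigma_i)\cap\Ker\varepsilon$.
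\end{lemma}

\begin{proof}
Let $\gamma\in\calA$ preserve $L$. Choose a rational point $h\in P_L\cap\Pi$ which lies on no wall other than those in $S_i$. After multiplying $\gamma$ by an element of $G_i$, we may assume that $\la\gamma h,r_I\ra\ge0$ for all $r_I\in L$.

We claim that $\gamma h\in\Pi$. It is nef, so only the walls $r_I\notin L$ need attention. Put $x=\frac12r_I\in N^*$. Then $x_M\ne0$, and $x_L^2+x_M^2=-1$ with both terms integers. So $x_L^2\ge0$, and the sign of $\la\cdot,r_I\ra$ is constant on $P_L$. It is positive at $h$, which proves the claim.

Write $\gamma=gs$ with $g\in\mathcal R$ and $s\in\Sigma$. Both $sh$ and $gsh$ lie in $\Pi$. So $g$ is a product of reflections in the walls through $sh$, which form $s(S_i)$. Thus $g\in W\cap\calA=\{1\}$, and $\gamma\in\Sigma_i$. The second assertion follows from Lemma \ref{torelli}.
\end{proof}

\section{Automorphisms}\label{s7}

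It remains to compute $\varepsilon$ on $\Sigma_1$, and the action of $\Aut(\bar Y)$ on $\bP(\g)$. Recall that $\Aut(\Sym_6)\cong\PGamL(2,\bF_9)$ has exactly three subgroups of index 2, namely $\Sym_6$, $\PGL(2,\bF_9)$ and $M_{10}$. Any two of them meet in $\Alt_6$.

\begin{lemma}\label{sign}
The kernel of $\varepsilon$ on $\Sigma_1$ is $M_{10}$.
\end{lemma}

\begin{proof}
The Dickson invariant of an isometry of a quadratic space over $\bF_2$ is a homomorphism to $\bZ/2\bZ$. It is additive in orthogonal sums and equals 1 on transvections. It vanishes on isometries which preserve a totally singular subspace of half the dimension.

An element $\gamma\in\Sigma_1$ preserves the subspace $\Lambda\subset A_L\oplus A_M\oplus V$ from the proof of Lemma \ref{gluing}. So its three Dickson invariants have sum zero. The isometries of $E_{10}$ preserving the positive cone are generated by reflections \cite{V}, and these induce transvections on $A_L$. Transpositions of $S_1$ induce transvections on $A_M$. Therefore
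$$\varepsilon(\gamma)=\det(\gamma|_L)\cdot{\rm sgn}(\gamma|_{S_1}),$$
and $\det(\gamma|_L)$ is the sign of $\gamma$ on the ten vectors $r_I$.

A transposition in $\Sym_6$ has three 2-cycles on the ten vectors and $1+3$ on $S_1$. So $\varepsilon=-1$ on it.

The group $\Sigma_1$ permutes the ten vectors as it permutes $\bP^1(\bF_9)$. An element of order 10 in $\PGL(2,\bF_9)$ acts on them as a 10-cycle. It exchanges the halves of $S_1$ and its square has order 5, so it has cycles of lengths 10 and 2 on $S_1$. Again $\varepsilon=-1$. Hence the kernel is neither $\Sym_6$ nor $\PGL(2,\bF_9)$.
\end{proof}

\begin{lemma}\label{residue}
Let $\sigma=1$ and $R=12A_1$. Two nodes have the same canonical line if and only if the corresponding coordinates agree on $\tilde C$. In particular there are exactly two canonical lines.
\end{lemma}

\begin{proof}
Let $\omega$ be a non-zero 2-form on $Y$, and let $e_i$ be the exceptional curves. Near a node $z^2=xy$, the form $\omega$ is a unit times $dx\wedge dz/x$. For $D=\alpha\partial_z+\beta(x\partial_x+y\partial_y)$, the contraction $i_D\omega$ is a unit times $\alpha\,dx/x+\beta\,dz$. So on $Y$ it has at most a logarithmic pole along $e_i$. Its residue $\mu_i$ vanishes exactly when $D$ fixes the node, and in that case the form is regular along $e_i$.

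The map $D\mapsto(\mu_i)\in k^{12}$ is injective, since $H^0(Y,\Omega^1_Y)=0$. By the residue sequence, $\sum\mu_ic_1(e_i)=0$ in $H^1(Y,\Omega^1_Y)$. Hence $\sum\mu_i\la e_i,x\ra=0$ in $k$ for all $x\in N$, which means that $(\mu_i)\in\tilde C\otimes k$. Both $\g$ and $\tilde C\otimes k$ have dimension 2, so the residue map identifies them. The canonical line of the $i$-th node is the kernel of the $i$-th coordinate.
\end{proof}

The surface $X_{a,b}$ of \cite{KK1}, where $a+b=ab$ and $a^3\ne1$, depends only on $c=a+b\in k\setminus\{1\}$. We denote it by $X_c$. It is the quotient by
$$D_c=(t^2+ct+c)\frac{\partial}{\partial t}+\frac{1+t^2x}{t+1}\frac{\partial}{\partial x}$$
of the surface $y^2+y+x^3+t^2x(y^2+y+1)=0$, and it is supersingular exactly when $c=0$.

\begin{theorem}\label{auto}
The Enriques surfaces covered by the supersingular $K3$ surface with Artin invariant $1$ are the following.
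\begin{itemize}
\item[(i)] {\rm(Type MI)} The surfaces $X_c$ with $c\in k\setminus\{1\}$. We have $X_c\cong X_{c'}$ if and only if $c'=c$ or $c'=c/(c+1)$. Moreover
$$\Aut(X_0)=(G_1\rtimes\Aut(\Sym_6))\cap\Ker\varepsilon,$$
$$\Aut(X_c)=(G_1\rtimes\Sym_6)\cap\Ker\varepsilon\qquad(c\ne0).$$
Here $\varepsilon$ is $-1$ on the ten generators of $G_1$, and its kernel on $\Aut(\Sym_6)$ is $M_{10}$.
\item[(ii)] {\rm(Type MII)} A family of classical surfaces with a parameter $c\in k^*$. Two members are isomorphic if and only if $c^3=c'^3$. Every member has automorphism group $\Ker(\theta:G_2\rtimes\Sigma_2\to\Sym_3)$.
\item[(iii)] {\rm(Type VII)} A family parametrized by the complement of two points in $\bP^1$, whose members are pairwise non-isomorphic. Their automorphism group is $\Sym_5$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{three} and Lemma \ref{isom}, we have to find the orbits and stabilizers of $\Aut(\bar Y)$ on $B_L$ in the three cases. This group fixes the point $[\g,\g]$ of $\bP(\g)$.

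(i) By \cite[\S4]{KK1}, the divisor of $D_c$ on $Y$ is minus the sum of the curves in $S_1$. So $D_c\in\g$, and it has non-zero residues at all twelve nodes. Thus $c$ is a coordinate on $\bP(\g)$, and the two canonical lines of Lemma \ref{residue} are $c=1$ and $c=\infty$. They belong to the two halves of $S_1$. The line $[\g,\g]$ is $c=0$.

An automorphism which preserves each half fixes $0,1,\infty$, and so acts trivially on $\bP(\g)$. One which exchanges the halves acts by $c\mapsto c/(c+1)$, whose only fixed point is 0. Such automorphisms exist, by Lemmas \ref{stabilizer} and \ref{sign}. The subgroup of $G_1\rtimes\Sigma_1$ preserving each half is $G_1\rtimes\Sym_6$, and (i) follows.

(ii) Choose a basis $D_1,D_2$ of $\g$ with $[D_1,D_2]=D_2$. An automorphism $\gamma$ acts by $D_1\mapsto D_1+\beta D_2$ and $D_2\mapsto\alpha D_2$. So it acts on the lines $k(D_1+cD_2)$ by $c\mapsto\alpha c+\beta$. Since $\bigwedge^2\g$ is dual to $H^0(Y,\Omega^2_Y)$, Proposition \ref{K3facts}(ii) shows that $\alpha$ has the same order as $\theta(\gamma)$.

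For $u\ne u'$, the element $s_{u,v}s_{u',v'}$ is an automorphism of $\bar Y$. It fixes all eight nodes, and its $\alpha$ has order 3. So it fixes just one value of $c$. By Proposition \ref{quotients}(iii), the eight nodes therefore have the same canonical line, which we may take to be $c=0$. The canonical line of the $D_4$-point is $c=\infty$. Hence $B_L=k^*$, and $\Aut(\bar Y)$ acts on it by multiplication by the cube roots of unity, with kernel $\Ker\theta$.

(iii) The two canonical lines belong to two nodes and to ten nodes respectively, so they cannot be exchanged. Hence $\Aut(\bar Y)$ fixes three points of $\bP(\g)$ and acts trivially on it. The automorphism group of these surfaces was found in \cite{KK2}.
\end{proof}

The conjecture in \cite[\S7]{KK1} states that $\Sym_6\cdot\bZ/2\bZ=\Sigma_1$ and the ten Cremona transformations centered at the hyperovals $I$ with $r_I\perp S_1$ descend to $X_c$. There the Cremona transformations are taken to act as the reflections $s_I$.

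\begin{corollary}
This conjecture is false for every $c$. The subgroup of $\Sigma_1$ induced by automorphisms of $X_c$ is $M_{10}$ if $c=0$, and $\Alt_6$ otherwise. None of the ten reflections $s_I$ is induced by an automorphism. However, if $\tau\in\Sym_6$ is a transposition fixing $r_I$, then $s_I\tau$ is an involution of every $X_c$.
\end{corollary}

\begin{remark}
The involution $s_I\tau$ sends $\ell$ to $5\ell-2\sum_{p\in I}E_p$. So it is a quintic Cremona transformation centered at $I$, and with this normalization the ten Cremona transformations do descend. The description of $\Aut(X_c)$ up to finite groups, which \cite{KK1} deduces from the conjecture, is also correct: $\Aut(X_c)$ has index 2 in $G_1\rtimes\Sigma_1$ if $c=0$, and index 4 otherwise.
\end{remark}

\end{document}
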